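# A short proof that restricted Lie algebras of deficiency two are large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Olshanskii proved that, over a perfect field, a restricted Lie algebra with at least two more generators than relations is large. We give a direct proof. We substitute for the generators operators that turn the relations into linear equations, solve these equations by counting dimensions, and read off a free quotient. No theory of subalgebras of free algebras is needed. The proof produces free quotients of arbitrarily large rank, which also gives short proofs of the other two theorems of Bahturin and Olshanskii.

## 1. Introduction

Throughout, $F$ is a perfect field of characteristic $p>0$. Lie algebras, and their subalgebras, ideals and homomorphisms, are restricted. We write $g^p$ for $g^{[p]}$, and $E_r$ for the free restricted Lie algebra of rank $r$. A Lie algebra is *cyclic* if it has one generator. It is *large* if some subalgebra of finite codimension maps onto a nonabelian free restricted Lie algebra, or equivalently onto $E_2$.

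**Theorem 1.** *Let $G$ have a presentation with $n$ generators and $m\le n-2$ relations. Then $G$ is large.*

*More precisely, there is a constant $C$, depending only on the presentation, with the following property. If $A$ is a cyclic Lie algebra of finite dimension $k$ and*
$$1\le r\le (n-m-1)\lfloor p^k/2\rfloor-C,$$
*then $G$ has an ideal $M$ such that $G/M\cong A$ and $M$ maps onto $E_r$.*

### Previous work

Largeness, and the refinement with $r=2$ and $k$ sufficiently large, are due to Bahturin and Olshanskii [BO, Theorem 1 and Proposition 1]. Theirs is the only earlier proof I know. It follows the argument of Baumslag and Pride for groups [BP] and has five stages:

1. Change generators by diagonalising a matrix over a skew polynomial ring.
2. Invoke a theorem giving free generators of certain ideals of a free restricted Lie algebra.
3. Obtain a presentation of an ideal of $G$ by Reidemeister–Schreier rewriting.
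4. Analyse the rewritten relators and kill some generators to obtain a free product.
5. Diagonalise again to map one free factor onto $E_1$.

### What is new

We keep only a triangular form of stage 1, which is Euclid's algorithm. Stages 2–5 are replaced by one representation of $G$. Only the original $m$ relations have to be checked, and no free basis or presentation of a subalgebra is ever found. The representation rests on a simple fact: a sequence that satisfies a linear recurrence of order $N$ and begins with $N$ zeros is zero.

The rank bound in Theorem 1 comes out of the same count. In Section 3 we use it to deduce Theorems 2 and 3 of [BO] without Kukin's Schreier formula, on which their original proofs rely. The proof of Theorem 1 is entirely contained in Section 2.

The ingredients are classical. Euclid's algorithm for $p$-polynomials is due to Ore [O], and the ring of sequences below is the ring of Hurwitz series [K]. Our operators form a version of the wreath product of Lie algebras [S, PRS]. Linearising relators by means of a zero multiplication is the idea of the Magnus embedding. The point here is that a subspace with zero multiplication can be big enough to solve the relations, while its higher derivatives still generate a free quotient.

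### Standard facts

We use the basic theory in [J, Chapter V, §7]. An associative algebra is a restricted Lie algebra under commutators and $p$-th powers. The $p$-th power of a derivation is a derivation. The algebra $E_r$ is the Lie subalgebra generated by $y_1,\dots,y_r$ in the free associative algebra $F\langle y_1,\dots,y_r\rangle$. From $\operatorname{ad}(u^p)=(\operatorname{ad}u)^p$ we get
$$[t,u^{p^e}]=(\operatorname{ad}u)^{p^e-1}[t,u].\tag{1}$$
By (1) and the Leibniz rule, $\operatorname{ad}t$ preserves a subalgebra as soon as it maps a generating set into that subalgebra.

A *$p$-polynomial* is a polynomial $f(T)=\sum_i\lambda_iT^{p^i}$. The free cyclic algebra on $t$ is abelian and consists of the elements $f(t)$. Every cyclic algebra of dimension $k$ has a presentation $\langle t\mid f(t)\rangle$, where $f$ is a monic $p$-polynomial of degree $p^k$.

## 2. Proof of Theorem 1

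Write $G=L/I$, where $L$ is free on $x_1,\dots,x_n$ and $I$ is the ideal generated by $w_1,\dots,w_m$.

### Step 1. Choosing the generators

Let $L'$ be the ideal generated by all commutators. Modulo $L'$ the $p$-map is additive, so any $w\in L$ is congruent to a sum $f_1(x_1)+\dots+f_n(x_n)$ of $p$-polynomials.

Suppose $i\ne j$, and $f_i,f_j$ have leading terms $\alpha T^{p^b},\beta T^{p^c}$ with $b\le c$. As $F$ is perfect, there is $\lambda\in F$ with $\lambda^{p^b}=\beta/\alpha$. Taking $x_i+\lambda x_j^{p^{c-b}}$ as a free generator in place of $x_i$ cancels the leading term of $f_j$ and leaves the other polynomials unchanged. By repetition, we can arrange that at most one $f_i$ is nonzero.

Do this for $w_1$, and renumber so that only $x_1$ can occur in it modulo $L'$. Then do it for $w_2$, changing only $x_2,\dots,x_n$, and so on. In the end $w_j$ involves only $x_1,\dots,x_j$ modulo $L'$. In particular, no relator involves $x_n$ modulo $L'$.

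Put $t=x_n$ and $s=n-1$, so that $s>m$. Let $R$ be the subalgebra generated by
$$a_{il}=(\operatorname{ad}t)^l x_i\qquad(1\le i\le s,\ l\ge0).$$
It is preserved by $\operatorname{ad}x_1,\dots,\operatorname{ad}x_n$, so it is the ideal generated by $x_1,\dots,x_s$. Thus $L/R$ is free cyclic on $t$. Hence $L'\subseteq R$, and so $I\subseteq R$.

Choose $q\ge0$ such that all the $w_j$ lie in the subalgebra $R_q$ generated by the $a_{il}$ with $l\le q$. Fix expressions
$$w_j=\sum_{i=1}^s\sum_{l=0}^q c_{jil}\,a_{il}+z_j,\tag{2}$$
where $c_{jil}\in F$ and $z_j$ is a linear combination of commutators and $p$-th powers of elements of $R_q$. We take $C=sq$.

### Step 2. An algebra of recurrent sequences

Let $A=\langle t\mid f(t)\rangle$, where $f$ is a monic $p$-polynomial of degree $N=p^k$. The sequences $\varphi=(\varphi(0),\varphi(1),\dots)$ in $F$ form a commutative associative algebra with $1$ under the product
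$$(\varphi\psi)(l)=\sum_{i=0}^l\binom li\varphi(i)\psi(l-i).$$
The map $\varphi\mapsto\varphi(0)$ is a homomorphism. The shift $(\partial\varphi)(l)=\varphi(l+1)$ is a derivation, by Pascal's rule. Since $f$ is a $p$-polynomial, $f(\partial)$ is also a derivation. Therefore
$$O=\ker f(\partial)$$
is a subalgebra containing $1$, and it is preserved by $\partial$.

The equation $f(\partial)\varphi=0$ is a linear recurrence of order $N$. So the first $N$ terms of $\varphi\in O$ are arbitrary and determine the rest. Let $O_j$ consist of the elements of $O$ whose first $j$ terms vanish. Then
$$\dim O_j=\max(N-j,0),\qquad \partial O_{j+1}\subseteq O_j,\qquad O_iO_j\subseteq O_{i+j}.$$
Put $h=\lceil N/2\rceil$. It follows that
$$O_hO_h=0,\qquad \partial^lO_{h+q}\subseteq O_h\quad(0\le l\le q).\tag{3}$$

### Step 3. Solving the relations

Consider the linear map $(O_{h+q})^{\oplus s}\to(O_h)^{\oplus m}$ given by the linear parts of (2):
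$$(\varphi_1,\dots,\varphi_s)\longmapsto\Big(\sum_{i,l}c_{jil}\,\partial^l\varphi_i\Big)_{1\le j\le m}.$$
Its kernel has dimension at least
$$s(N-h-q)-m(N-h)=(s-m)\lfloor N/2\rfloor-C\ge r.$$
Choose linearly independent elements $(\varphi_{\nu1},\dots,\varphi_{\nu s})$, $1\le\nu\le r$, of the kernel.

Let $B=F\langle y_1,\dots,y_r\rangle\otimes O$, with the derivation $D=1\otimes\partial$. Embed $B$ in $\operatorname{End}_F(B)$ by left multiplication. Then $[D,b]=D(b)$ for $b\in B$. Define a homomorphism $\rho:L\to\operatorname{End}_F(B)$ by
$$\rho(t)=D,\qquad \rho(x_i)=\sum_{\nu=1}^r y_\nu\otimes\varphi_{\nu i}\quad(1\le i\le s).$$
Thus
$$\rho(a_{il})=\sum_\nu y_\nu\otimes\partial^l\varphi_{\nu i}.\tag{4}$$

By (3), for $l\le q$ these elements lie in the subspace $F\langle y_1,\dots,y_r\rangle\otimes O_h$, in which every product is zero. So $\rho(R_q)$ lies in this subspace, and $\rho(z_j)=0$. Now (2) gives
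$$\rho(w_j)=\sum_\nu y_\nu\otimes\sum_{i,l}c_{jil}\,\partial^l\varphi_{\nu i}=0.$$
Hence $\rho$ is a representation of $G$.

### Step 4. Reading off the free quotient

Let $M$ be the kernel of $G\to L/R\to A$. As a subalgebra, $M$ is generated by the images of $f(t)$ and all the $a_{il}$. Since $\rho(f(t))=f(D)=0$, formula (4) shows that $\rho(M)\subseteq B$.

Compose $\rho|_M$ with the homomorphism
$$B\to F\langle y_1,\dots,y_r\rangle,\qquad u\otimes\varphi\mapsto\varphi(0)u.$$
The composite sends
$$f(t)\mapsto0,\qquad a_{il}\mapsto\sum_\nu\varphi_{\nu i}(l)\,y_\nu.$$
The matrix $(\varphi_{\nu i}(l))$, with rows indexed by $\nu$ and columns by $(i,l)$, has $r$ independent rows. So its columns span $F^r$, and the images of the $a_{il}$ span $Fy_1+\dots+Fy_r$. The image of $M$ is therefore exactly $E_r$.

For large $k$ we may take $r=2$, so $G$ is large. ∎

The proof shows that $R/I$ already maps onto $E_r$. Thus for the infinite-dimensional cyclic algebra $A=L/R$ the conclusion holds with every $r$.

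## 3. High powers and nil quotients

We now deduce the other two theorems of [BO]. Their counterparts for groups are due to Lackenby [L] and to Olshanskii and Osin [OO].

A *power* of $g$ means an element $g^{p^e}$. A Lie algebra is *nil* if each of its elements has a zero power. A *subideal* of $G$ is a subalgebra $K$ with a finite chain $K\lhd\cdots\lhd G$. For a subalgebra $J$ of $G$, let $J^\circ$ be the largest ideal of $G$ contained in $J$.

**Lemma A.** *Let $J\lhd H$ with $H/J\cong E_2$, and let $g_1,\dots,g_k\in H$. Then there are a proper subideal $K$ of finite codimension in $H$ and an ideal $J'\lhd K$ such that:*

- *$J\subseteq J'$ and $K/J'\cong E_2$;*
- *every element of $H$ has a power in $K$, and each $g_i$ has a power in $J'$.*

*Proof.* Apply Theorem 1 to $H/J$ with $A=\langle t\mid t^{p^e}\rangle$ and $e$ large. We obtain an ideal $M\supseteq J$ of $H$ with $H/M\cong A$, and a surjection $\pi:M\to E_{k+2}$ that kills $J$. Note that $g^{p^e}\in M$ for all $g\in H$.

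The quotient of $E_{k+2}$ by the $k$ relators $\pi(g_i^{p^e})$ satisfies the hypothesis of Theorem 1. So it has an ideal that maps onto $E_2$ and has a finite-dimensional nil cyclic quotient. Let $K$ be the preimage of this ideal in $M$, and let $J'$ be the kernel of the resulting map $K\to E_2$. ∎

The next lemma condenses the arguments of [BO, Lemmas 1, 3 and 5]. It uses the restricted Poincaré–Birkhoff–Witt theorem [J]: the ordered monomials in an ordered basis of $G$, with all exponents less than $p$, form a basis of the restricted enveloping algebra of $G$.

**Lemma B.** *Let $K$ be a subideal of finite codimension in $G$, and let $J\lhd K$. Then $K^\circ$ has finite codimension in $G$, and every element of $J$ has a power in $J^\circ$.*

*Proof.* Let $t_1,\dots,t_d$ be a basis of a complement to $K$. Let $\mathcal D$ be the finite set of operators
$$(\operatorname{ad}t_1)^{l_1}\cdots(\operatorname{ad}t_d)^{l_d},\qquad 0\le l_i<p.$$
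By the Poincaré–Birkhoff–Witt theorem, the $\operatorname{ad}G$-submodule generated by $g\in G$ is generated as an $\operatorname{ad}K$-module by $\mathcal Dg$. By (1), the subalgebra generated by an $\operatorname{ad}G$-submodule is an ideal. Hence
$$J^\circ=\{g\in G:\mathcal Dg\subseteq J\}.\tag{5}$$
Taking $J=K$ proves the first assertion.

For the second, we may pass up the chain $K\lhd\cdots\lhd G$ one step at a time, and so assume $K\lhd G$. Let $g\in J$, and choose $Q=p^e>d(p-1)$. Certainly $g^Q\in J$. Every nonempty monomial in $\mathcal D$ has the form $\Delta\operatorname{ad}t_i$, where $\Delta$ is a product of fewer than $Q-1$ inner derivations. By (1),
$$\Delta[t_i,g^Q]=\Delta\big((\operatorname{ad}g)^{Q-1}[t_i,g]\big).$$
Expand the right side by the Leibniz rule. Each term is a commutator of $Q$ elements of $K$, and at least one of the first $Q-1$ entries is still $g$. So each term lies in $J$. By (5), $g^Q\in J^\circ$. ∎

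**Theorem 2** ([BO, Theorem 2]). *Let $H$ be an ideal of finite codimension in $G$ that maps onto a nonabelian free restricted Lie algebra. Let $g_1,\dots,g_k\in H$, and let $I_e$ be the ideal of $G$ generated by $g_1^{p^e},\dots,g_k^{p^e}$. Then $G/I_e$ is large for all sufficiently large $e$.*

*Proof.* Choose $J\lhd H$ with $H/J\cong E_2$, and take $K$ and $J'$ from Lemma A. By Lemma B, $I_e\subseteq J'$ for all large $e$. Then $K/I_e$ has finite codimension in $G/I_e$ and maps onto $K/J'\cong E_2$. ∎

**Theorem 3** ([BO, Theorem 3]). *Suppose $F$ is at most countable. Let $G$ be finitely generated, and let $P$ be an ideal of finite codimension that maps onto a nonabelian free restricted Lie algebra. Then $G$ has an ideal $I\subseteq P$ such that $P/I$ is nil, and $G/I$ is infinite-dimensional, residually finite-dimensional, and an inductive limit of large quotients of $G$.*

*Proof.* As in [OO, BO], we enumerate $P=\{g_1,g_2,\dots\}$ and treat one element at a time. Start with $K_0=P$ and an ideal $J_0\lhd K_0$ such that $K_0/J_0\cong E_2$. At stage $i$, apply Lemma A to $J_{i-1}\lhd K_{i-1}$ and a power of $g_i$ lying in $K_{i-1}$. This gives
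$$K_0\supsetneq K_1\supsetneq\cdots,\qquad J_0\subseteq J_1\subseteq\cdots,\qquad K_i/J_i\cong E_2.$$
Each $K_i$ is a subideal of finite codimension in $G$ and contains a power of every element of $P$. By Lemma B, $g_i$ has a power in $J_i^\circ$.

Call an ideal of $G$ *open* if it lies in $P$, has finite codimension, and contains a power of every element of $P$. Finite intersections of open ideals are open.

Let $K_{il}$ be the preimage in $K_i$ of the ideal of $E_2$ spanned by the homogeneous elements of degree at least $l$. Then $K_i/K_{il}$ is finite-dimensional and nil, and $\bigcap_lK_{il}=J_i$. Hence $\bigcap_lK_{il}^\circ=J_i^\circ$, and each $K_{il}^\circ$ is open by Lemma B. We can therefore choose an open ideal $V_i\supseteq J_i^\circ$ such that $g_i\in V_i$ only if $g_i\in J_i^\circ$. Put
$$N_i=V_1\cap\dots\cap V_i,\qquad I_i=N_i\cap J_i^\circ.$$
Since $J_i^\circ\subseteq J_{i+1}^\circ\subseteq V_{i+1}$, we have $I_i\subseteq I_{i+1}$. We check that $I=\bigcup_iI_i$ has the required properties.

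- Each $G/I_i$ is large, because $I_i\subseteq J_i$. Their inductive limit is $G/I$.
- Each $g_i$ has a power in $I_i$, so $P/I$ is nil.
- We have $I\subseteq\bigcup_iJ_i\subseteq\bigcap_iK_i$. The $K_i$ strictly decrease, so $G/I$ is infinite-dimensional.
- We have $I\subseteq\bigcap_iN_i$. Conversely, an element of $\bigcap_iN_i$ is some $g_j$. It lies in $V_j$, hence in $J_j^\circ$, hence in $I_j$. So $I=\bigcap_iN_i$, and $G/I$ is residually finite-dimensional. ∎

## References

[BO] Yu. Bahturin and A. Olshanskii, *Large restricted Lie algebras*, J. Algebra 310 (2007), 413–427. Numbering follows arXiv:math/0608764.

[BP] B. Baumslag and S. J. Pride, *Groups with two more generators than relators*, J. London Math. Soc. (2) 17 (1978), 425–426.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[K] W. F. Keigher, *On the ring of Hurwitz series*, Comm. Algebra 25 (1997), 1845–1859.

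[L] M. Lackenby, *Adding high powered relations to large groups*, arXiv:math/0512356.

[O] O. Ore, *On a special class of polynomials*, Trans. Amer. Math. Soc. 35 (1933), 559–584.

[OO] A. Yu. Olshanskii and D. V. Osin, *Large groups and their periodic quotients*, arXiv:math/0601589.

[PRS] V. M. Petrogradsky, Yu. P. Razmyslov and E. O. Shishkin, *Wreath products and Kaluzhnin–Krasner embedding for Lie algebras*, Proc. Amer. Math. Soc. 135 (2007), 625–636.

[S] A. L. Shmel'kin, *Wreath products of Lie algebras, and their application in group theory*, Trudy Moskov. Mat. Obshch. 29 (1973), 247–260.
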